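\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate, cite, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Nonexistence of inner functions on smooth pseudoconvex domains satisfying Property ($P$)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth, bounded pseudoconvex domain is known to carry nonconstant inner functions when its weakly pseudoconvex boundary points have measure zero. We prove a converse. For every compact set $E$ of positive area in the unit disc and every $n \geq 2$, we construct a smooth, bounded pseudoconvex Hartogs domain in $\CC^n$, weakly pseudoconvex exactly over $E$, on which every inner function is constant. It follows that, already in $\CC^2$, Catlin's Property ($P$) implies neither the existence of a nonconstant inner function nor the existence of a proper holomorphic map into a ball.
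\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Inner function, weakly pseudoconvex domain, Property ($P$), Hartogs domain, proper holomorphic map}
\footnotetext{Mathematics Subject Classification. Primary 32A40; Secondary 32T27, 32H35}}

\section{Introduction}

A bounded holomorphic function on a bounded domain $\Omega \subset \CC^n$ with $C^\infty$ boundary is called inner if its boundary values have modulus one almost everywhere on $b\Omega$. For $n \geq 2$, the first nonconstant inner functions on the ball were constructed by Aleksandrov \cite{Al82} and, building on work of Hakim and Sibony \cite{HaSi82}, by L\o w \cite{Lo82}. The constructions proceed by adding up many functions that peak at nearby boundary points. They extend to strongly pseudoconvex domains, and more generally to pseudoconvex domains whose set $W$ of weakly pseudoconvex boundary points has surface measure zero \cite{Al84, Lo84}. See also \cite{Mi11} for a construction on some domains of finite type.

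These theorems leave open what happens when $W$ has positive measure. An open Levi flat piece of $b\Omega$ is an evident obstacle, because boundary values are holomorphic on almost every leaf, and a holomorphic function of constant modulus is constant. However, $W$ can have positive measure while $b\Omega$ contains no analytic disc, and even while $b\Omega$ satisfies Catlin's Property ($P$) \cite{Ca84}. In that case, by a theorem of Sibony \cite{Si87}, every continuous real function on $b\Omega$ extends to a continuous plurisubharmonic function, so potential theory places no restriction on boundary moduli. It is natural to ask whether Property ($P$), or some other thinness condition on $W$, can replace the hypothesis of measure zero. We show that Property ($P$) cannot, and that for Hartogs domains over a disc no other condition on the projection of $W$ can either.

Let $\DD$ be the unit disc. Fix a smooth convex function $\chi$ on $\mathbb{R}$ with $\chi = 0$ on $(-\infty, 1]$ and $\chi' > 0$ on $(1, \infty)$. For a smooth subharmonic function $\varphi$ on $\CC$, put
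\begin{equation}\label{domain}
\Omega_\varphi = \left\{(z, w) \in \CC \times \CC^{n-1}:\, |w|^2e^{2\varphi(z)} + \chi(|z|^2) < 1\right\}
\end{equation}
and $E(\varphi) = \{z \in \overline{\DD}: \Delta\varphi(z) = 0\}$. Then $\Omega_\varphi$ is a smooth, bounded pseudoconvex domain, and $W$ consists of the boundary points $(z, w)$ with $z \in E(\varphi)$. Our main result concerns maps into the Hilbert space $\ell^2$, whose norm we denote by $|\cdot|$. We write $F^*$ for the boundary values of $F$.

\begin{theorem}\label{main theorem}
Let $n \geq 2$ and let $E \subset \DD$ be a compact set of positive area. There is a smooth subharmonic function $\varphi$ with $E(\varphi) = E$ and with the following property. If $F:\Omega_\varphi \to \ell^2$ is bounded and holomorphic, and $|F^*|$ is constant on a subset of $W$ of positive surface measure, then $F$ is constant. In particular, every inner function on $\Omega_\varphi$ is constant.
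\end{theorem}

The existence theorem of Aleksandrov and L\o w \cite{Al84, Lo84} says that \emph{if the weakly pseudoconvex points of a smooth, bounded pseudoconvex domain have surface measure zero, then the domain carries a nonconstant inner function}. Together with Theorem \ref{main theorem}, it determines exactly which planar sets are harmless for the inner function problem.

\begin{cor}\label{characterization}
Let $n \geq 2$ and let $E \subset \DD$ be compact. Every domain $\Omega_\varphi$ with $E(\varphi) = E$ carries a nonconstant inner function if and only if $E$ has area zero.
\end{cor}

The closest earlier negative results that we know concern peak functions and proper maps. Sibony \cite{Si86} showed that \emph{there is a smooth, bounded pseudoconvex domain in $\CC^2$ with no proper holomorphic map into a bounded convex domain}. Part of the boundary of his domain is foliated by complex curves, so Property ($P$) fails. Yu \cite{Yu97} gave a domain in $\CC^3$ with Property ($P$) and a boundary point that is not a peak point. Recently, Edigarian \cite{Ed26} gave real-analytic pseudoconvex domains in $\CC^n$, $n \geq 4$, with no proper holomorphic map into a bounded convex domain. Their weakly pseudoconvex points have measure zero, so they do carry nonconstant inner functions. In $\CC^2$, real-analytic pseudoconvex domains map properly into balls and polydiscs \cite{NoSt90}. Taking $E$ to be a Cantor set in Theorem \ref{main theorem}, we obtain the following.

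\begin{cor}\label{P corollary}
For every $n \geq 2$ there is a smooth, bounded domain in $\CC^n$, with a plurisubharmonic defining function and with boundary satisfying Property ($P$), on which every inner function is constant. This domain has no proper holomorphic map into a ball or a polydisc of any dimension.
\end{cor}

The proof of Theorem \ref{main theorem} has two parts. First we choose $\varphi$ so that, over the boundary of $E$, the Hartogs series of every bounded holomorphic map converges very rapidly. For this we place small masses of $\Delta\varphi/2\pi$ near $E$, in such a way that for \emph{every} large $k$ many of them are far from integers after multiplication by $k$. The use of concentrated non-integral masses on Hartogs domains goes back to the counterexamples to sup-norm estimates of Forn\ae ss and Sibony \cite{FoSi93} and Berndtsson \cite{Be93}, and it appears as the Aharonov--Bohm effect in the work of Christ and Fu \cite{ChFu05}. In the second part, we show that rapid convergence makes $F^*$ behave at density points of $E$ as if $b\Omega_\varphi$ were Levi flat.

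The paper ends with an example showing that the conclusion of Theorem \ref{main theorem} depends on the choice of $\varphi$, and not only on $E$.

\section{Hartogs domains and weighted sums of squares}

Let $\rho(z, w) = |w|^2e^{2\varphi(z)} + \chi(|z|^2) - 1$. The gradient of $\rho$ does not vanish on $b\Omega_\varphi$, and its complex Hessian in the direction $(\xi, \eta) \in \CC \times \CC^{n-1}$ is
\begin{equation}\label{Hessian}
e^{2\varphi}\,|\eta + 2\varphi_z\xi w|^2 + \left(2e^{2\varphi}\varphi_{z\overline{z}}|w|^2 + \chi'(|z|^2) + |z|^2\chi''(|z|^2)\right)|\xi|^2.
\end{equation}
At a boundary point, this form is positive definite unless $z \in E(\varphi)$. If $z \in E(\varphi)$, its null space is spanned by the complex tangent vector $(1, -2\varphi_zw)$. This justifies the description of $W$ in the introduction.

We write $\DD(c, r)$ for the open disc with center $c$ and radius $r$. Expanding a bounded map on $\Omega_\varphi$ in powers of $w$ leads to functions of the following form.

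\begin{definition}
Let $\psi$ be a continuous real function on an open set $U \subset \CC$. A $\psi$-sum on $U$ is a finite sum
$$
P = \sum_\nu |b_\nu|^2e^{-2s_\nu\psi},
$$
where each $b_\nu$ is holomorphic on $U$ and each $s_\nu$ is a positive real number. The $s_\nu$, which need not be distinct, are called the exponents of $P$.
\end{definition}

If $U$ is a disc and $\psi - \widetilde{\psi} = \re H$ with $H$ holomorphic, then replacing $b_\nu$ by $b_\nu e^{-s_\nu H}$ shows that a $\psi$-sum is a $\widetilde{\psi}$-sum with the same exponents. In particular, $\log P$ is subharmonic (possibly identically $-\infty$) on any domain where $\psi$ is harmonic.

We will use the two-constants theorem \cite[Theorem 4.3.7]{Ra95} in the following form. Suppose that $P \leq 1$ and $\log P$ is subharmonic on a bounded planar domain, and that $P$ has upper limit at most $\delta$ on a Borel subset of the boundary with harmonic measure $h$. Then $P \leq \delta^{h}$.

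\begin{lem}\label{propagation}
Let $U \subset \CC$ be a domain, $X \subset U$ a closed disc, and $Y \subset U$ a compact set. There is $\gamma > 0$ with the following property. If $P$ is continuous, $0 \leq P \leq 1$, $\log P$ is subharmonic on $U$, and $P \leq \delta \leq 1$ on $X$, then $P \leq \delta^\gamma$ on $Y$.
\end{lem}

\begin{proof}
Choose a smoothly bounded domain $U'$ with $X \cup Y \subset U' \Subset U$. The harmonic measure of $bX$ in $U' \setminus X$, extended by $1$ on $X$, is continuous and positive on $U'$. Let $\gamma$ be its minimum on $Y$ and apply the two-constants theorem.
\end{proof}

We now build the weight. Fix a smooth subharmonic function $L$ on $\CC$ with $L(z) = \log|z|$ for $|z| \geq 1$. Put $L_r(z) = L(z/r) + \log r$, so that $L_r(z) = \log|z|$ for $|z| \geq r$. Given $A \geq 1$, an integer $N \geq 2$ and a number $K > 0$, let
$$
q = N^{-A}, \qquad r = q^2/N, \qquad e_\mu = e^{2\pi i\mu/N},
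$$
and define
\begin{equation}\label{ring}
\Psi_{N, K}(z) = \sum_{\mu = 1}^N \frac{\mu}{KN}\,L_r(z - e_\mu).
\end{equation}
This weight forces sums with exponents between $K$ and $KN/2$ to be small.

\begin{lem}\label{ring lemma}
There are constants $A \geq 1$ and $N_0$ such that the following holds for all $N \geq N_0$ and $K > 0$. If $P \leq 1$ is a $\Psi_{N, K}$-sum on $\DD(0, 5)$ with exponents in $[K, KN/2]$, then $P \leq 1/N$ on the annulus $R = \{2 \leq |z| \leq 3\}$.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that, for some index $\mu$, every exponent $s$ of $P$ satisfies
\begin{equation}\label{nonresonance}
\dist\left(\frac{s\mu}{KN}, \ZZ\right) \geq \frac{1}{24}.
\end{equation}
We claim that $P \leq 8q^{1/12}$ on the circle $\Gamma_\mu = \{|z - e_\mu| = q/N\}$.

The points $e_1, \ldots, e_N$ are at least $4/N$ apart, so the terms of \eqref{ring} other than the $\mu$th are harmonic on $\DD(e_\mu, 2/N)$. Put $t = z - e_\mu$. For $r \leq |t| \leq 1/N$, a term of $P$ with exponent $s$ therefore has the form
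$$
p(t) = \Big|\sum_{l \geq 0} \beta_lt^l\Big|^2|t|^{-2\alpha}, \qquad \alpha = \frac{s\mu}{KN}.
$$
For every real $x$ we have $(q/N)^x = q^{|x|}\max(r^x, N^{-x})$. By the Cauchy--Schwarz inequality, on $\Gamma_\mu$,
$$
p(t) \leq \Big(\sum_{l \geq 0} q^{2|l - \alpha|}\Big)\Big(\sum_{l \geq 0}|\beta_l|^2\big(r^{2(l - \alpha)} + N^{-2(l - \alpha)}\big)\Big).
$$
By \eqref{nonresonance}, the first factor is at most $2q^{1/12}/(1 - q^2) \leq 4q^{1/12}$. The second factor is the sum of the means of $p$ over the circles $|t| = r$ and $|t| = 1/N$. Summing over the terms of $P$ and using $P \leq 1$ proves the claim.

\emph{Step 2.} We show that \eqref{nonresonance} holds for many indices. Let $x = s/(KN) \in [1/N, 1/2]$. Then
$$
\Big|\sum_{\mu = 1}^N \cos(2\pi\mu x)\Big| \leq \frac{1}{\sin \pi x} \leq \frac{1}{2x} \leq \frac{N}{2}.
$$
Let $G$ be the number of indices with $\dist(\mu x, \ZZ) \geq 1/12$. For each of the other indices the cosine exceeds $4/5$. Hence $\frac{4}{5}(N - G) - G \leq N/2$, that is, $G \geq N/6$. If $x$ changes by at most $1/(24N)$, then each $\mu x$ changes by at most $1/24$. Dividing $[1/N, 1/2]$ into $12N$ equal intervals, we can thus write $P = P_1 + \cdots + P_{12N}$, where for each $P_\nu$ there are at least $N/6$ indices $\mu$ that satisfy \eqref{nonresonance} for all exponents of $P_\nu$.

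\emph{Step 3.} Let $U$ be the domain bounded by $\Gamma_1, \ldots, \Gamma_N$ and $\{|z| = 4\}$. Let $h_\mu$ be the harmonic measure of $\Gamma_\mu$ in $U$, and let $h = \sum h_\mu$. On each $\Gamma_\mu$, the binomial theorem gives $|z^N - 1| \geq q - (e^q - 1 - q) \geq q/2$. On $\{|z| = 4\}$ we have $|z^N - 1| \geq 4^N - 1$. By the maximum principle, for $z \in R$,
$$
h(z) \geq \frac{\log\big((4^N - 1)/|z^N - 1|\big)}{\log\big(2(4^N - 1)/q\big)} \geq \frac{\log\big((4^N - 1)/(3^N + 1)\big)}{\log(2\cdot 4^NN^A)}.
$$
For fixed $A$, the right side tends to $\log(4/3)/\log 4 > 1/5$ as $N \to \infty$. So $h \geq 1/5$ on $R$ once $N$ is large, depending on $A$.

By symmetry, $h_\mu(z) = h_N(z/e_\mu)$. Harnack's inequality for $h_N$ on the annulus $\{3/2 < |z| < 4\}$ gives an absolute constant $c_1 \in (0, 1]$ such that $h_\mu \geq c_1h_{\mu'}$ on $R$ for all $\mu, \mu'$. Thus $h_\mu \geq c_1/(5N)$ on $R$. Any $N/6$ or more of the circles therefore have total harmonic measure at least $c_2 = c_1/30$ there. Note that $c_2$ does not depend on $A$.

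Each $\log P_\nu$ is subharmonic and nonpositive on $U$. By Steps 1 and 2 and the two-constants theorem, $P_\nu \leq 8q^{c_2/12}$ on $R$. Take $A = 36/c_2$. Then $P \leq 12N \cdot 8N^{-3} \leq 1/N$ on $R$ for all large $N$.
\end{proof}

From now on $A$ is fixed. Adding infinitely many weights of the form \eqref{ring} gives a single smooth weight that works for all large exponents. Let $X_0 = \overline{\DD}(i/2, 1/8)$.

\begin{lem}\label{absorber}
There is a smooth subharmonic function $\psi$ on $\CC$, harmonic outside $\overline{\DD}(0, 1/4)$, with the following property. For every $\delta > 0$ there is $T(\delta)$ such that every $\psi$-sum $P \leq 1$ on $\DD$ with exponents at least $T(\delta)$ satisfies $P \leq \delta$ on $X_0$.
\end{lem}

\begin{proof}
For $j \geq 1$, put
$$
N_j = 2^{j^3}, \qquad K_j = \prod_{1 \leq l < j}\frac{N_l}{2}, \qquad g_j = \frac{1}{20j^2}, \qquad z_j = \frac{1}{j} - 2ig_j.
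$$
Then $K_{j+1} = K_jN_j/2$ and $\log_2 K_j \sim j^4/4$. Choose $j_0 \geq 8$ with $N_{j_0} \geq N_0$. The discs $\DD(z_j, 5g_j)$, $j \geq j_0$, are pairwise disjoint and lie in $\DD(0, 1/4)$. Define
$$
\psi = \sum_{j \geq j_0}\psi_j, \qquad \psi_j(z) = \Psi_{N_j, K_j}\Big(\frac{z - z_j}{g_j}\Big).
$$
The coefficients in \eqref{ring} have sum at most $N/K$. So the $C^l$ norm of $\psi_j$ on a fixed compact set is at most
$$
C\,\frac{N_j}{K_j}\left(20j^2N_j^{2A + 1}\right)^{l + 1} \leq \frac{2^{C'j^3}}{K_j},
$$
with $C$ and $C'$ independent of $j$. The series thus converges in $C^\infty(\CC)$, and $\psi$ is subharmonic. Each $\psi_j$ is harmonic outside $\overline{\DD}(z_j, 3g_j/2)$, and this disc lies in the lower half-plane. Hence $\psi$ is harmonic on the upper half-plane and outside $\overline{\DD}(0, 1/4)$, and $\psi - \psi_j$ is harmonic on $\DD(z_j, 5g_j)$.

Let $P \leq 1$ be a $\psi$-sum on $\DD$ with exponents at least $K_J$, where $J \geq j_0$. Write $P = \sum_{j \geq J}P_j$, where $P_j$ has its exponents in $[K_j, K_{j+1})$. On $\DD(z_j, 5g_j)$, the function $P_j$ is a $\psi_j$-sum. By Lemma \ref{ring lemma}, $P_j \leq 1/N_j$ on $\{2g_j \leq |z - z_j| \leq 3g_j\}$. This annulus contains the real interval $I_j = [1/j - g_j, 1/j + g_j]$.

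The Poisson kernel of the upper half of $\DD$ is bounded below by a positive constant on $X_0 \times [-1/4, 1/4]$. So on $X_0$ the harmonic measure of $I_j$ in this half-disc is at least $c/j^2$, where $c > 0$ is absolute. By the two-constants theorem, $P_j \leq N_j^{-c/j^2} = 2^{-cj}$ on $X_0$. Therefore $P \leq \sum_{j \geq J}2^{-cj}$ on $X_0$, which is at most $\delta$ for large $J$.
\end{proof}

We next place small multiples of rescaled copies of $\psi$ in the complement of $E$, accumulating at its topological boundary $bE$.

\begin{pro}\label{construction}
Let $E \subset \DD$ be compact and nonempty. There are smooth subharmonic functions $\varphi_1, \varphi_2, \ldots$ converging in $C^\infty(\CC)$ to a function $\varphi$ with $E(\varphi) = E$, numbers $d_m \in (0, 1)$ decreasing to $0$, and positive integers $M_m$ increasing to $\infty$, such that the following hold.
\begin{enumerate}[\rm (a)]
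\item For $z \in E$, the disc $\DD(z, d_m)$ lies in $\DD$ and $\varphi_m$ is harmonic on it.
\item $M_m|\varphi - \varphi_m| \leq d_m^m$ on $\DD$.
\item Every $\varphi$-sum $P \leq 1$ on $\DD$ with exponents at least $M_m$ satisfies $P \leq d_m^{2m}$ on $bE$.
\item If $k \geq 1$ is an integer and $a \not\equiv 0$ is a holomorphic function on $\DD$, then the set $\{z \in E: a'(z) = 2k\varphi_z(z)a(z)\}$ has area zero.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: the discs.} Let $V(d) = \{z: \dist(z, E) < d\}$. Fix a closed disc $\overline{\DD}(c_0, r_0) \subset \DD \setminus E$, and choose $d_0 \in (0, 1)$ so that $V(d_0) \subset \DD \setminus \overline{\DD}(c_0, r_0)$.

Suppose that $d_{m-1}$ has been chosen. Every point of the compact set $bE$ is a limit of points outside $E$. So there is a finite set $S_m \subset \CC \setminus E$ such that the discs $\DD(c, d_{m-1}/4)$, $c \in S_m$, cover $bE$ and each of them meets $bE$. Choose $r_m < d_{m-1}/4$ so that the closed discs $\overline{\DD}(c, r_m)$, $c \in S_m$, are pairwise disjoint and miss $E$. Then choose $d_m < d_{m-1}/2$ so that they also miss $V(d_m)$. These discs lie in $V(d_{m-1}) \setminus V(d_m)$, so discs belonging to different values of $m$ are disjoint as well. Put
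$$
Q_m = \bigcup_{c \in S_m}\overline{\DD}(c, r_m/4).
$$

For $c \in S_m$, let
$$
U_c = \DD(c, d_{m-1}/2) \setminus (Q_m \cup Q_{m+1}), \quad X_c = c + r_mX_0, \quad Y_c = bE \cap \overline{\DD}(c, d_{m-1}/4).
$$
The set $U_c$ is a disc with finitely many pairwise disjoint closed discs removed, so it is connected. It lies in $V(d_{m-1})$ and contains $X_c$ and $Y_c$. Let $\gamma_m > 0$ be an exponent for which Lemma \ref{propagation} holds for all of the triples $(U_c, X_c, Y_c)$, $c \in S_m$. Choose $\delta_m \in (0, 1)$ with
\begin{equation}\label{choice of delta}
e^4\delta_m^{\gamma_m} \leq 2^{-m}d_m^{2m}.
\end{equation}

\emph{Step 2: the weight.} Let $\sigma_1 = 0$. For $m \geq 2$, let $\sigma_m$ be the logarithmic potential of a nonnegative function in $C_c^\infty(\CC)$ that vanishes on $V(d_{m-2})$ and is positive on $\overline{\DD} \setminus V(2d_{m-2})$, with the sign chosen so that $\sigma_m$ is subharmonic. Put
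$$
v_m(z) = \sigma_m(z) + \sum_{c \in S_m}\psi\Big(\frac{z - c}{r_m}\Big).
$$
Let $\varepsilon_1 = 1$ and $M_0 = 0$. Given $\varepsilon_m$, choose an integer $M_m > M_{m-1}$ with $\varepsilon_mM_m \geq T(\delta_m)$. Then choose $\varepsilon_{m+1} > 0$ so that
\begin{equation}\label{choice of epsilon}
\varepsilon_{m+1}\|v_{m+1}\|_{C^m(\overline{\DD}(0, m))} \leq 2^{-m}d_m^m/M_m.
\end{equation}
For a number $t \in [1, 2]$, to be chosen in Step 4, define
$$
\varphi_m(z) = tL_{r_0}(z - c_0) + \sum_{l = 1}^m\varepsilon_lv_l(z), \qquad \varphi = \lim_{m \to \infty}\varphi_m.
$$
None of the preceding choices depends on $t$. Since $d_m^m/M_m$ is decreasing, \eqref{choice of epsilon} gives convergence in $C^\infty(\CC)$ and property (b). The function $\varphi_m$ is harmonic on $V(d_m)$. This gives (a) and shows that $\Delta\varphi = 0$ on $E$. At each point of $\overline{\DD} \setminus E$, some $\Delta\sigma_m$ is positive. Thus $E(\varphi) = E$.

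\emph{Step 3: proof of} (c). First let $P \leq 1$ be a $\varphi$-sum on $\DD$ with exponents in $[M_m, M_{m+1})$. Form $\widetilde{P}$ by replacing $\varphi$ with $\varphi_{m+1}$ in $P$ and multiplying by $e^{-2}$. By (b) for the index $m + 1$,
$$
e^{-4}P \leq \widetilde{P} \leq P \leq 1.
$$
By construction, $\varphi_{m+1}$ is harmonic on $V(d_{m-1}) \setminus (Q_m \cup Q_{m+1})$. For $c \in S_m$, it differs on $\DD(c, r_m)$ from $\varepsilon_m\psi((z - c)/r_m)$ by a harmonic function. Hence $\zeta \mapsto \widetilde{P}(c + r_m\zeta)$ is a $\psi$-sum on $\DD$ with exponents at least $\varepsilon_mM_m$. By Lemma \ref{absorber}, $\widetilde{P} \leq \delta_m$ on $X_c$. Since $\log\widetilde{P}$ is subharmonic on $U_c$, Lemma \ref{propagation} gives $\widetilde{P} \leq \delta_m^{\gamma_m}$ on $Y_c$. The sets $Y_c$ cover $bE$, so \eqref{choice of delta} yields $P \leq 2^{-m}d_m^{2m}$ on $bE$.

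If the exponents of $P$ are only assumed to be at least $M_m$, we group them into the intervals $[M_l, M_{l+1})$ and obtain $P \leq \sum_{l \geq m}2^{-l}d_l^{2l} \leq d_m^{2m}$ on $bE$.

\emph{Step 4: the choice of $t$.} On $E$ we have $2\varphi_z = t/(z - c_0) + g(z)$, where $g$ does not depend on $t$. Suppose that (d) fails for every $t \in [1, 2]$. For each $t$ there is then a meromorphic function $R_t = a'/(ka)$ on $\DD$, all of whose residues are rational, such that
$$
R_t(z) = \frac{t}{z - c_0} + g(z)
$$
on a set $E_t \subset E$ of positive area. If $E_t \cap E_{t'}$ has positive area, then $R_t - R_{t'} = (t - t')/(z - c_0)$ on all of $\DD$. Comparing residues at $c_0$ shows that $t - t'$ is rational. Now take uncountably many values of $t$ with pairwise irrational differences. We obtain uncountably many subsets of $\DD$ of positive area whose pairwise intersections have area zero, which is impossible. So (d) holds for some $t$.
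\end{proof}

\section{Proofs of the main results and an example}

Let $F: \Omega_\varphi \to \ell^2$ be bounded and holomorphic. At boundary points with $z \in \DD$, we put $F^*(z, w) = \lim_{t \uparrow 1}F(z, tw)$. By Fatou's theorem for Hilbert space valued functions on a disc, the limit exists in norm almost everywhere on each circle $\{(z, e^{i\theta}w)\}$. The approach is nontangential, so for scalar functions these are almost everywhere the usual boundary values. Over $\DD$, surface measure has the same null sets as the product of area in $z$ and spherical measure in $w/|w|$.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\varphi$ be given by Proposition \ref{construction}. We may assume that $|F| \leq 1$. Suppose that $|F^*| = \kappa$ on a subset of $W$ of positive measure. We first treat the case $n = 2$.

For $z \in \DD$, write $F(z, w) = \sum_{k \geq 0}a_k(z)w^k$, where each $a_k:\DD \to \ell^2$ is holomorphic. Let $\mathcal{H}$ be the space of square integrable $\ell^2$-valued functions on the circle, with normalized measure $d\theta/2\pi$ and norm $\|\cdot\|$. In $\mathcal{H}$,
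$$
f_z(\theta) := F^*(z, e^{-\varphi(z) + i\theta}) = \sum_{k \geq 0}a_k(z)e^{-k\varphi(z)}e^{ik\theta}.
$$
By Parseval's identity, $\sum_k|a_k|^2e^{-2k\varphi} \leq 1$ on $\DD$. Applying (c) to finitely many coordinates of finitely many $a_k$ and passing to the limit, we get
\begin{equation}\label{tail}
\sum_{k \geq M_m}|a_k(z)|^2e^{-2k\varphi(z)} \leq d_m^{2m}, \qquad z \in bE.
\end{equation}

Let $A_z = \{\theta: |f_z(\theta)| = \kappa\}$, and let $|A_z|$ be its normalized measure. By Fubini's theorem, $|A_z| > 0$ on a subset of $E$ of positive area, and $z \mapsto 1_{A_z}$ is a measurable map into the separable space $L^1(d\theta)$. By Lusin's theorem, there is a compact set $Z$ of positive area, contained either in $bE$ or in the interior of $E$, on which $|A_z| > 0$ and this map is continuous. We claim that at every density point $z$ of $Z$,
\begin{equation}\label{claim}
a_k'(z) = 2k\varphi_z(z)a_k(z), \qquad k \geq 0.
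\end{equation}

Suppose first that $Z \subset bE$. Fix the density point $z$, take $m$ large, and abbreviate $d = d_m$. Below, $C$ denotes constants independent of $m$. By (a), there is a holomorphic function $H$ on $\DD(0, d)$ with $\re H(h) = \varphi_m(z + h)$ and $\im H(0) = 0$. Put $\alpha = \im H$. Since $H'(h) = 2(\varphi_m)_z(z + h)$, we have $|\alpha(h)| \leq C|h|$. Define a holomorphic map $u:\DD(0, d) \to \mathcal{H}$ by
$$
u(h)(\theta) = \sum_{k < M_m}a_k(z + h)e^{-kH(h)}e^{ik\theta}.
$$
By (b), $\|u(h)\| \leq e$, and $|e^{k(\varphi - \varphi_m)} - 1| \leq 2d^m$ for $k < M_m$. Together with \eqref{tail}, this gives
\begin{equation}\label{approximation}
\|u(h) - f_{z + h}(\,\cdot - \alpha(h))\| \leq 3d^m \qquad \hbox{if } |h| < d \hbox{ and } z + h \in Z.
\end{equation}

Expand $u(h) = \sum_{l \geq 0}u_lh^l$. Cauchy's estimates give $\|u_l\| \leq ed^{-l}$. When $|u|^2$ is averaged over the four points $h, ih, -h, -ih$, only the terms $\langle u_l, u_{l'}\rangle h^l\overline{h}{}^{\,l'}$ with $l \equiv l' \pmod 4$ remain. Apart from $(l, l') = (0, 0)$ and $(1, 1)$, all of these have $l + l' \geq 4$. Thus, for $|h| \leq d/2$,
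\begin{equation}\label{four points}
\int_0^{2\pi}\Big|\frac{1}{4}\sum_{\nu = 0}^3|u(i^\nu h)(\theta)|^2 - |u(0)(\theta)|^2 - |h|^2|u_1(\theta)|^2\Big|\,d\theta \leq C\,\frac{|h|^4}{d^4}.
\end{equation}

Since $z$ is a density point of $Z$ and $d^{m/4} \to 0$, for every large $m$ we can choose $h$ with $d^{m/4}/2 \leq |h| \leq d^{m/4}$ such that all four points $z + i^\nu h$ belong to $Z$. Let
$$
B = A_z \cap \bigcap_{\nu = 0}^3\left(A_{z + i^\nu h} + \alpha(i^\nu h)\right).
$$
By the choice of $Z$ and the continuity of translation in $L^1$, $|B| \to |A_z|$ as $m \to \infty$. For $\theta \in B$, the five vectors $f_z(\theta)$ and $f_{z + i^\nu h}(\theta - \alpha(i^\nu h))$ all have norm $\kappa$. By \eqref{approximation}, each of the functions $|u(0)|^2$ and $|u(i^\nu h)|^2$ is therefore within $Cd^m$ of $\kappa^2$ in $L^1(B)$. Inserting this in \eqref{four points} and dividing by $|h|^2$ gives
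\begin{equation}\label{small derivative}
\int_B|u_1(\theta)|^2\,d\theta \leq Cd^{m/2 - 4}.
\end{equation}

The function $u_1$ is the boundary value of
$$
G_m(\zeta) = \sum_{k < M_m}\left(a_k'(z) - 2k(\varphi_m)_z(z)a_k(z)\right)e^{-k\varphi_m(z)}\zeta^k, \qquad \zeta \in \DD.
$$
Let $g$ be one coordinate of $G_m$, and let $|\zeta| \leq 1/2$. The harmonic measure $\omega$ of $\DD$ at $\zeta$ has density between $1/3$ and $3$ with respect to $d\theta/2\pi$. In particular, $\omega(B) \geq |A_z|/6$ for large $m$. Let $\Lambda$ be the function equal to $d^{2 - m/2}$ on $B$ and to $1$ elsewhere on the circle. Since $g \in H^2(\DD)$, we have $\log|g(\zeta)| \leq \int\log|g|\,d\omega$. By Jensen's inequality, \eqref{small derivative} and the bound $\|u_1\| \leq e/d$,
$$
|g(\zeta)|^2\,d^{(2 - m/2)\omega(B)} \leq \exp\int\log(\Lambda|g|^2)\,d\omega \leq \int\Lambda|g|^2\,d\omega \leq Cd^{-2}.
$$
Hence
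$$
|g(\zeta)|^2 \leq Cd_m^{(m/2 - 2)|A_z|/6 - 2} \longrightarrow 0
$$
uniformly on $|\zeta| \leq 1/2$. So every coordinate of every Taylor coefficient of $G_m$ tends to $0$. Since $\varphi_m \to \varphi$ in $C^1$ and $M_m \to \infty$, this proves \eqref{claim}.

If instead $Z$ lies in the interior of $E$, then $\varphi$ itself is harmonic on $\DD(z, d_m)$ for large $m$. In this case we define $H$, $u$ and $G_m$ with $\varphi$ in place of $\varphi_m$, and we sum over all $k \geq 0$. The map $u$ is bounded and has holomorphic Fourier coefficients, so it is holomorphic. The left side of \eqref{approximation} is now zero, and the rest of the argument is unchanged. This proves the claim in both cases.

Almost every point of $Z$ is a density point, so \eqref{claim} holds on a subset of $E$ of positive area. For $k = 0$, this shows that $a_0$ is constant. For $k \geq 1$, property (d) shows that every coordinate of $a_k$ vanishes identically. Thus $F$ is constant over $\DD$, and hence on $\Omega_\varphi$.

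Finally, let $n > 2$. For a unit vector $\xi \in \CC^{n-1}$, the map $F_\xi(z, \lambda) = F(z, \lambda\xi)$ is bounded and holomorphic on the two-dimensional domain \eqref{domain} with the same $\varphi$. By Fubini's theorem, there is a set of $\xi$ of positive measure for which $|F_\xi^*| = \kappa$ on a set of weakly pseudoconvex points of positive measure. For these $\xi$, we have $F_\xi \equiv F(0, 0)$. So $F = F(0, 0)$ on a subset of $\Omega_\varphi$ of positive volume, and $F$ is constant.

Since $E$ has positive area, $W$ has positive measure, and the statement about inner functions follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{characterization}]
If $E$ has area zero and $E(\varphi) = E$, then $W$ has surface measure zero, and the theorem of Aleksandrov and L\o w applies. This is our only use of that theorem. If $E$ has positive area, Theorem \ref{main theorem} gives a domain $\Omega_\varphi$ with $E(\varphi) = E$ and no nonconstant inner function.
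\end{proof}

\begin{proof}[Proof of Corollary \ref{P corollary}]
Let $E \subset \DD$ be a totally disconnected compact set of positive area, such as a product of two Cantor sets of positive length. Let $\varphi$ be given by Theorem \ref{main theorem}. By \eqref{Hessian}, the defining function $\rho$ is plurisubharmonic.

Property ($P$) asks for $C^2$ functions, defined near $b\Omega_\varphi$ and with values in $[0, 1]$, whose complex Hessians have arbitrarily large smallest eigenvalue. That it holds here is a standard consequence of \cite{Si87}, and we include the short verification. Let $M > 0$. Cover $E$ by finitely many disjoint open sets $O_j$ of diameter at most $M^{-1/2}$, and pick $z_j \in O_j$. Multiply $M|z - z_j|^2$ by a cutoff function supported in $O_j$ and equal to $1$ near $E \cap O_j$, and sum over $j$. We obtain $\tau \in C_c^\infty(\CC)$ with $0 \leq \tau \leq 1$ and $\tau_{z\overline{z}} = M$ near $E$.

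If $(\xi, \eta)$ is a unit null vector of \eqref{Hessian} at a boundary point, then $z \in E$ and $|\xi|^2 \geq c$, where $c > 0$ depends only on $\varphi$. The complex Hessian of $\tau(z)$ in such a direction is at least $cM$. By compactness, for a large constant $\Lambda$ the complex Hessian of $\lambda = (1 + \tau + \Lambda\rho)/3$ exceeds $cM/6$ on all unit vectors at all points of $b\Omega_\varphi$. On a small neighborhood of $b\Omega_\varphi$ this bound persists and $0 \leq \lambda \leq 1$. Thus Property ($P$) holds.

By Theorem \ref{main theorem}, every inner function on $\Omega_\varphi$ is constant. A proper holomorphic map $F$ into the unit ball of $\CC^N$ would have $|F^*| = 1$ almost everywhere on $W$. It would therefore be constant, which is impossible. For a proper holomorphic map into the unit polydisc, some coordinate would have boundary values of modulus one on a subset of $W$ of positive measure. That coordinate would be a constant of modulus one, which is again impossible.
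\end{proof}

Theorem \ref{main theorem} is a statement about a particular weight over $E$. It does not assert that every domain whose weakly pseudoconvex points have positive measure lacks inner functions. The following example shows that its conclusion about boundary moduli can fail for another weight over the same set.

\begin{example}
Let $E$ be the product of Cantor sets from the last proof. Its complement is connected, so $E$ is polynomially convex. There is therefore a smooth subharmonic function $\sigma \geq 0$ on $\CC$ that vanishes exactly on $E$ and has $\Delta\sigma > 0$ off $E$ \cite[Theorem 1.3.8]{St07}. Put $\widetilde{\varphi} = \sigma^2$. Since $\Delta\widetilde{\varphi} = 2\sigma\Delta\sigma + 2|\nabla\sigma|^2$ and $\nabla\sigma = 0$ on $E$, we have $E(\widetilde{\varphi}) = E$.

The domains $\Omega_\varphi$ and $\Omega_{\widetilde{\varphi}}$ are weakly pseudoconvex over the same set. Both have plurisubharmonic defining functions, and both satisfy Property ($P$) by the argument above. On $\Omega_{\widetilde{\varphi}}$, the nonconstant map $F(z, w) = w$ has norm one at every weakly pseudoconvex point. On $\Omega_\varphi$, no nonconstant bounded holomorphic map has boundary values of constant norm on any set of weakly pseudoconvex points of positive measure.
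\end{example}

\end{document}
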